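\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\BD}{\boldsymbol{D}}
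\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Bl}{\boldsymbol{\ell}}
\newcommand{\Blam}{\boldsymbol{\lambda}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Random reciprocal polynomials: a short proof]{A short proof that random reciprocal polynomials are irreducible with large Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\in\Z[T]$ be a random monic reciprocal polynomial of degree $2m$ whose free coefficients are independent and satisfy a Fourier condition modulo four primes. Hokken and Koukoulopoulos proved that, with probability $1-O(m^{-c})$, the polynomial $A$ is irreducible and its Galois group is $\CC_2\wr\CS_m$ or one of two subgroups of index $2$. We give a short proof of their theorem, under a weaker bound on the coefficients. It uses none of their lemmas, and none of the results of Bary-Soroker, Koukoulopoulos and Kozma on which their proof rests. The Fourier analysis is done with linear forms in the Chebyshev basis, one truncated sieve weight gives the factorisation statistics, and one commutator replaces the group cohomology.
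\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A random polynomial with integer coefficients is expected to be irreducible, and to have the largest Galois group that its shape permits. When the degree is fixed and the coefficients range over a growing box, this is known in a precise form, both for general polynomials \cite{Bhargava} and for reciprocal ones \cite{ABD}.

The problem is different when the coefficients stay small and the degree grows. For independent coefficients, Konyagin \cite{Konyagin} ruled out factors of small degree, and Breuillard and Varj\'u \cite{BV} obtained irreducibility under the Riemann hypothesis for Dedekind zeta functions. Bary-Soroker and Kozma \cite{BK} gave an unconditional proof for coefficients that are uniform modulo four primes. With Koukoulopoulos \cite{BKK}, they relaxed uniformity to a Fourier condition. In these three papers the Galois group is also shown to contain the alternating group. More recently, Kogler \cite{Kogler} established irreducibility for coefficients in $\{0,1\}$, and Blachar, Breuillard and Kozma \cite{BBK} excluded the alternating group for measures of large entropy.

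This paper concerns the reciprocal model of Hokken and Koukoulopoulos \cite{HK}. Let $a_0,\dots,a_{m-1}$ be independent random integers with laws $\mu_0,\dots,\mu_{m-1}$, put $a_m=1$, and let
\begin{equation}
\label{eq:A}
A(T)=a_0T^m+\sum_{j=1}^{m}a_j\,(T^{m-j}+T^{m+j}).
\end{equation}
If $A$ is squarefree, its zeros form $m$ pairs $\{z_i,z_i^{-1}\}$. Its Galois group $\CG_A$ is then a subgroup of the hyperoctahedral group $\CC_2\wr\CS_m$, whose element $((\epsilon_i)_i,\sigma)$, with $\epsilon_i=\pm1$, sends $z_i$ to $z_{\sigma(i)}^{\epsilon_{\sigma(i)}}$. As in \cite{HK}, we consider the normal subgroups
\[
G_1=\Big\{\prod_i\epsilon_i=1\Big\},\quad
G_2=\Big\{\sign(\sigma)\prod_i\epsilon_i=1\Big\},\quad
G_3=\CC_2\wr\CA_m,\quad G_4=G_1\cap G_3 .
\]
Write $e(x)=\exp(2\pi \mathrm{i}x)$ and $\hat\mu(x)=\sum_{a\in\Z}\mu(a)e(ax)$. We prove the following.

\begin{introtheorem}
\label{thm:main}
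Let $P$ be a product of four distinct primes and let $m\ge P^4$. Suppose that $\mu_0,\dots,\mu_{m-1}$ are supported in $[-H,H]$, where $H\ge2$, and that
\begin{equation}
\label{eq:fourier}
\sum_{k=0}^{Q-1}\big|\hat\mu_j(k/Q+n/R)\big|\le\big(1-m^{-1/10}\big)\sqrt{Q}
\end{equation}
for $0\le j<m$ and all integers $Q,R,n$ with $QR=P$ and $Q>1$. Then the following hold, with an absolute constant $c>0$.
\begin{enumerate}
\item[(a)] If $H\le\exp(m^{1/3})$, then
\[
\PP\big(A\text{ is irreducible and }\CG_A\supseteq G_4\big)\ge1-O(m^{-c}).
\]
\item[(b)] If $H\le m^\beta$ for some $\beta\ge1$, then
\[
\PP\big(A\text{ is irreducible and }\CG_A\in\{\CC_2\wr\CS_m,\ \CC_2\wr\CA_m,\ G_2\}\big)\ge1-O_\beta(m^{-c}).
\]
\end{enumerate}
\end{introtheorem}

The main theorem of \cite{HK}, their Theorem~3, assumes \eqref{eq:fourier} and $H\le Bm^{1/2-\alpha}$, and allows both constants to depend on $\alpha$ and $B$. It follows from part (b) with $\beta=1$, since $Bm^{1/2-\alpha}\le m$ once $m\ge B^2$. Their Theorems~1 and~2 are special cases, obtained by checking \eqref{eq:fourier} for particular measures. One example is the uniform measure on at least $35$ consecutive integers \cite[\S3.1]{BKK}.

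We know of no earlier proof other than that of \cite{HK}, which uses adapted versions of the anatomical and group-theoretic parts of \cite{BKK}. We keep the outline of those two papers, but prove every step directly. Apart from textbook facts, we quote three classical results: the Kolmogorov--Rogozin inequality, a weak form of Dobrowolski's theorem, and the Babai--Bochert bound for the minimal degree of a primitive group. They are stated as Lemmas~\ref{lem:KR}--\ref{lem:BB}.

\subsection*{Notation}
Implied constants are absolute unless a subscript says otherwise; in particular, they do not depend on $P$. The letter $c$ denotes a positive absolute constant that may change from line to line. We write $\tau(n)$ for the number of divisors of $n$, and use the bound $\tau(n)\ll_\epsilon n^\epsilon$ freely. Divisors and irreducible polynomials in $\F_p[X]$ are monic, and $\norm{D}=p^{\deg D}$.

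Let $\CP$ be the set of primes dividing $P$. Bold letters denote tuples indexed by $\CP$. Thus $\BD\mid\Bf$ means that $D_p\mid f_p$ in $\F_p[X]$ for every $p\in\CP$, and $\norm{\BD}=\prod_p\norm{D_p}$.

\section{Overview and proof strategy}
\label{sec:overview}

\subsection*{Overview and structure of the paper}
We work with the trace polynomial $F$, defined by $A(T)=T^mF(T+T^{-1})$. Its small factors are excluded by Konyagin's method. Its large factors are excluded by comparing its factorisations modulo four primes, an idea that \cite{BK} took from work of Pemantle, Peres and Rivin on permutations \cite{PPR}. A Frobenius element at one prime then shows that the Galois group is large. The proof is shorter than that of \cite{HK} in five places.

\begin{enumerate}
\item \emph{Fourier analysis} (\S\ref{sec:fourier}). The coefficients of $F$ in the Chebyshev basis are independent. If characters are viewed as linear forms on $\F_p[X]$, the $L^\infty$ and $L^1$ arguments of \cite{BKK} apply in this basis after a short lemma. This replaces \cite[\S\S8--12]{HK}, including the theory of major, minimal and crossing residues.

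\item \emph{Anatomy} (\S\ref{sec:anatomy}). We need only upper bounds for the expectations of nonnegative divisor sums. The weight of Brun's pure sieve provides them, in place of \cite[\S\S8--10]{BKK}. Weighting divisors by $2^{-\omega}$ is a standard device, in the spirit of Erd\H{o}s's work on the multiplication table \cite{Erdos}.

\item \emph{The Galois group of $F$} (\S\ref{sec:galoisF}). One suitable cycle of the Frobenius excludes a given block size, and also yields an element of small support. This replaces the \L uczak--Pyber theorem of \cite{BKK}. The plan of the argument is that of Bovey \cite{Bovey} and \L uczak--Pyber \cite{LP}; for the link between blocks and invariant sets, see also \cite{EFK}.

\item \emph{The Galois group of $A$} (\S\ref{sec:galoisA}). A commutator produces an element that inverts exactly two pairs of zeros. This replaces the cohomology of \cite[\S14]{HK}. It also proves that $A$ is irreducible, so the exceptional factorisation treated in \cite[\S7]{HK} needs no attention. Reading signs from a Frobenius element is an idea of \cite[\S16]{HK}, and a related generation criterion is \cite[Lemma~5.1]{Zywina}.

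\item \emph{The discriminant} (\S\ref{sec:disc}). As in \cite[\S7]{HK}, we meet a difference $U^2-V^2$ of squares of independent sums. Conditioning on $U$ replaces the count of Pythagorean triples, and removes the need for $H$ to be below $\sqrt m$.
\end{enumerate}

This section states six propositions. We deduce Theorem~\ref{thm:main} from them in \S\ref{sec:deduction} and prove them in \S\S\ref{sec:small}--\ref{sec:galoisA}. Throughout, we assume the hypotheses in the first two sentences of the theorem. We also assume that $m$ exceeds a large absolute constant, as we may.

\subsection*{Preliminaries}
Put $X=T+T^{-1}$. Let $C_0=1$, and for $j\ge1$ define the Chebyshev polynomial $C_j\in\Z[X]$ by $C_j(X)=T^j+T^{-j}$. It is monic of degree $j$. By \eqref{eq:A},
\[
F=\sum_{j=0}^m a_jC_j .
\]
We write $F_p$ for the reduction of $F$ modulo $p$, and $\BF=(F_p)_{p\in\CP}$. Fourier inversion and \eqref{eq:fourier}, with $Q=p$ and $n=0$, give
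\begin{equation}
\label{eq:atom}
\PP(a_j\equiv b \bmod p)\le p^{-1/2}\le2^{-1/2}\qquad(p\in\CP,\ b\in\Z,\ 0\le j<m).
\end{equation}
In particular, each $a_j$ with $j<m$ takes any given value with probability at most $2^{-1/2}$.

The three results that we quote are the following.

\begin{lemma}[Kolmogorov--Rogozin \cite{Rogozin}]
\label{lem:KR}
Let $Y_1,\dots,Y_n$ be independent discrete real random variables, each taking any given value with probability at most $2^{-1/2}$. Then $\PP(Y_1+\dots+Y_n=y)\ll n^{-1/2}$ for every $y$.
\end{lemma}

\begin{lemma}[Dobrowolski \cite{Dobrowolski}]
\label{lem:Dob}
A nonzero algebraic integer of degree $n$ that is not a root of unity has a conjugate of modulus at least $\exp(c/n^2)$.
\end{lemma}

\begin{lemma}[Babai {\cite[Theorem~0.3]{Babai}}, Bochert \cite{Bochert}]
\label{lem:BB}
If a primitive subgroup of $\CS_m$ does not contain $\CA_m$, then each of its nonidentity elements moves at least $(\sqrt m-1)/2$ points.
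\end{lemma}

Lemma~\ref{lem:BB} has an elementary proof; see \cite[\S\S5.3--5.4]{DM}.

\subsection*{Small degree factors and the discriminant}
The size of $H$ matters only in the next two propositions.

\begin{proposition}[Small degree factors]
\label{prop:small}
If $H\le\exp(m^{1/3})$, then
\[
\PP\big(F\text{ has a nonconstant factor in }\Z[X]\text{ of degree at most }m^{1/20}\big)\ll m^{-2/5}.
\]
\end{proposition}

\begin{proposition}[Square values]
\label{prop:disc}
If $H\le m^\beta$, then
\[
\PP\big(F(2)F(-2)\text{ is the square of an integer}\big)\ll_\beta m^{-1/4}.
\]
\end{proposition}

\subsection*{Large degree factors: equidistribution and anatomy}
Put $L=m/2+m^{7/8}$.

\begin{definition}
\label{def:weight}
A \emph{weight} is a nonnegative function $\Phi$ on tuples $\Bf$ of monic polynomials, of the form
\[
\Phi(\Bf)=\sum_{\BD\mid\Bf}w(\BD),
\]
where $w$ is real, $|w|\le\exp((\log m)^4)$, and $w(\BD)=0$ unless $\deg D_p\le L$ for all $p$. Its \emph{mean} is $\mean{\Phi}=\sum_{\BD}w(\BD)/\norm{\BD}$.
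\end{definition}

A divisor sum that involves only some of the primes is included by taking $D_p=1$ for the others. The mean of a product of divisor sums at distinct primes is the product of their means.

\begin{proposition}[One-sided equidistribution]
\label{prop:transfer}
Every weight satisfies
\[
\EE\,\Phi(\BF)\le2\mean{\Phi}+O(m^{-10}).
\]
\end{proposition}

We draw two consequences from this.

\begin{proposition}[Divisors of given degree]
\label{prop:divisors}
There is an event $\CT$ of probability $1-O(m^{-c})$ such that, for every integer $k\in[m^{1/20},m/2]$ and every nonempty $\CQ\subseteq\CP$,
\[
\PP\big(\CT\text{ holds, and }F_p\text{ has a divisor of degree }k\text{ for all }p\in\CQ\big)\ll k^{-0.255\,\#\CQ}.
\]
\end{proposition}

\begin{definition}
\label{def:isolated}
An irreducible $I\in\F_p[X]$ with zero $\vartheta$ is \emph{split} if $T^2-\vartheta T+1$ has a zero in $\F_p(\vartheta)$, and \emph{inert} otherwise. An irreducible factor $I$ of $F_p$ is \emph{isolated} if
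\begin{equation}
\label{eq:qs}
\deg I=qs,\qquad q\text{ prime},\qquad m^{1/3}<q\le m^{2/5},\qquad 1\le s\le m^{1/20},
\end{equation}
and $F_p/I$ has no divisor $J^e$ with $J$ irreducible, $e\ge1$ and $q\mid\deg J^e$.
\end{definition}

In \eqref{eq:qs}, the degree determines $q$ and $s$, and is at most $m^{9/20}$. An isolated factor is simple, since we may take $J^e=I$ in the definition.

\begin{proposition}[Isolated factors]
\label{prop:isolated}
Fix $p\in\CP$. With probability $1-O(m^{-c})$, the following holds. For every divisor $d>1$ of $2m$, the polynomial $F_p$ has a split isolated factor with $d\nmid s$ and an inert isolated factor with $d\nmid s$.
\end{proposition}

\subsection*{Galois theory}
The last two propositions involve no randomness. Let
\[
\CK=\{jb:\ b\mid m,\ 1\le j\le m^{1/20}\}\cap[m^{1/3},m/2].
\]

\begin{proposition}[The Galois group of $F$]
\label{prop:galoisF}
Suppose that $F$ is irreducible. Suppose also that, for some $p\in\CP$, the polynomial $F_p$ satisfies the conclusion of Proposition~\ref{prop:isolated} and has no divisor with degree in $\CK$. Then $\CG_F\supseteq\CA_m$.
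\end{proposition}

\begin{proposition}[The Galois group of $A$]
\label{prop:galoisA}
Suppose that $F$ is irreducible and $\CG_F\supseteq\CA_m$. Suppose also that some $F_p$ has a split and an inert irreducible factor, both simple and of odd degree at least $3$. Then $A$ is irreducible and $\CG_A\supseteq G_4$. If moreover $F(2)F(-2)$ is not a square, then $\CG_A\in\{\CC_2\wr\CS_m,G_2,G_3\}$.
\end{proposition}

\section{From the propositions to Theorem~\ref{thm:main}}
\label{sec:deduction}

Let $H\le\exp(m^{1/3})$. If $F$ is reducible, it has a monic factor in $\Z[X]$ of some degree $k\in[1,m/2]$, and then all four $F_p$ have a divisor of degree $k$. By Proposition~\ref{prop:small} and Proposition~\ref{prop:divisors} with $\CQ=\CP$,
\[
\PP(F\text{ is reducible})\ll m^{-2/5}+m^{-c}+\sum_{k\ge m^{1/20}}k^{-1.02}\ll m^{-c}.
\]

Now fix $p\in\CP$. Since $\#\CK\le m^{1/20}\tau(m)$, Proposition~\ref{prop:divisors} with $\CQ=\{p\}$ gives
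\[
\PP(F_p\text{ has a divisor with degree in }\CK)\ll m^{-c}+m^{1/20}\tau(m)\,m^{-0.085}\ll m^{-c}.
\]
Together with Proposition~\ref{prop:isolated}, these bounds show that the hypotheses of Proposition~\ref{prop:galoisF} hold with probability $1-O(m^{-c})$. In that case $\CG_F\supseteq\CA_m$, and the isolated factors for $d=2$ are simple and of odd degree greater than $m^{1/3}$. Proposition~\ref{prop:galoisA} now gives part (a).

For part (b), we may assume $m$ so large in terms of $\beta$ that $m^\beta\le\exp(m^{1/3})$. It then suffices to add Proposition~\ref{prop:disc} and the last assertion of Proposition~\ref{prop:galoisA}. \qed

\section{Small degree factors}
\label{sec:small}

This is Konyagin's argument \cite{Konyagin}, with one large conjugate in place of the Mahler measure.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $d=\lfloor m^{1/20}\rfloor$. If $F$ has a nonconstant factor of degree at most $d$, then $A$ has a zero $z\ne0$ of degree at most $2d$, and
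\begin{equation}
\label{eq:zero}
a_0+\sum_{j=1}^m a_j(z^j+z^{-j})=0 .
\end{equation}
This event depends only on the minimal polynomial of $z$. We bound its probability for each possible minimal polynomial, and sum.

Suppose that $z$ is a root of unity of order $n$. Since $\sqrt{n/2}\le\varphi(n)\le2d$, there are at most $8d^2$ choices of $n$. The real numbers $z^j+z^{-j}$ do not vanish for two consecutive $j$, because $z^{2j}=z^{2j+2}=-1$ is impossible. By \eqref{eq:atom} and Lemma~\ref{lem:KR}, the probability of \eqref{eq:zero} is $O(m^{-1/2})$. The total contribution is $O(d^2m^{-1/2})=O(m^{-2/5})$.

Suppose now that $z$ is not a root of unity. All zeros of $A$ have modulus at most $H+1$, so the coefficients of the minimal polynomial of $z$ have modulus at most $(H+2)^{2d}$. The number of possible minimal polynomials is therefore
\[
\exp\big(O(d^2\log H)\big)\le\exp\big(O(m^{13/30})\big).
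\]
Fix one of them, and let $z$ be its zero of largest modulus. By Lemma~\ref{lem:Dob}, there is a positive integer $t\ll d^2\log H\le m^{13/30}$ such that $\rho=|z|^t\ge20H$. The numbers $v_i=z^{it}+z^{-it}$, for $i\ge1$, satisfy $\rho^i/2\le|v_i|\le2\rho^i$. Hence
\[
2H\sum_{1\le i'<i}|v_{i'}|\le8H\rho^{i-1}<|v_i| .
\]
It follows that, once the other coefficients are fixed, at most one choice of $(a_{it})_{0<it<m}$ in $[-H,H]$ satisfies \eqref{eq:zero}. By \eqref{eq:atom}, the probability of \eqref{eq:zero} is at most
\[
2^{-\lfloor(m-1)/t\rfloor/2}\le\exp(-cm^{17/30}).
\]
The total contribution of this case is thus $O(1/m)$.
\end{proof}

\section{The discriminant}
\label{sec:disc}

The discriminant of $A$ is $F(2)F(-2)$ times a square. Splitting this product into even and odd parts is due to Hokken \cite{Hokken}.

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
We have $F(\pm2)=U\pm V$, where
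\[
U=a_0+2\sum_{\substack{1\le j\le m\\ j\text{ even}}}a_j,\qquad
V=2\sum_{\substack{1\le j\le m\\ j\text{ odd}}}a_j
\]
are independent. Condition on $U=u$, and note that $|u|\le 3m^{\beta+1}$. If $u^2-V^2$ is a square, then $V$ occurs in a representation of $u^2$ as a sum of two squares. This leaves one value of $V$ if $u=0$, and at most $4\tau(u^2)\ll_\beta m^{1/4}$ values otherwise. Each has probability $O(m^{-1/2})$ by \eqref{eq:atom} and Lemma~\ref{lem:KR}.
\end{proof}

\section{Fourier analysis}
\label{sec:fourier}

In this section we prove Proposition~\ref{prop:transfer}.

\subsection*{Linear forms}
By a \emph{form} we mean an $\F_p$-linear map $\lambda\colon\F_p[X]\to\F_p$ that vanishes on some nonzero ideal. The monic generator $M_\lambda$ of the largest such ideal is the \emph{modulus} of $\lambda$, and $\deg M_\lambda$ is the \emph{degree} of $\lambda$. Thus $\lambda$ vanishes on the ideal $(D)$ if and only if $M_\lambda\mid D$.

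\begin{lemma}
\label{lem:forms}
Let $\ell\ge0$ be an integer.
\begin{enumerate}
\item[(a)] Two forms of degree at most $\ell$ that agree at $C_0,\dots,C_{2\ell-1}$ are equal.
\item[(b)] Let $\lambda$ have degree at most $\ell$, and put $u_j=\lambda(T^j+T^{-j})$ for $j\in\Z$. If $2\ell$ consecutive terms of $(u_j)$ vanish, then all terms vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference of two such forms $\lambda,\lambda'$ vanishes on all polynomials of degree less than $2\ell$. It also vanishes on all multiples of $M_\lambda M_{\lambda'}$, which has degree at most $2\ell$. By Euclidean division, it is zero.

(b) Let $n=\deg M_\lambda$, and write $M_\lambda(T+T^{-1})=\sum_{|i|\le n}h_iT^i$, where $h_{-i}=h_i$ and $h_n=1$. Then
\[
M_\lambda\cdot(T^j+T^{-j})=\sum_{|i|\le n}h_i\,(T^{j+i}+T^{-j-i}).
\]
Applying $\lambda$ gives $\sum_{|i|\le n}h_iu_{j+i}=0$ for all $j\in\Z$. This recurrence has order $2n\le2\ell$ and can be run in both directions.
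\end{proof}

To a tuple of forms $\Blam=(\lambda_p)_{p\in\CP}$ we attach the character and the points
\[
\chi_{\Blam}(\Bf)=e\Big(\sum_{p\in\CP}\frac{\lambda_p(f_p)}{p}\Big),\qquad
x_j=\sum_{p\in\CP}\frac{\lambda_p(C_j)}{p}\in\R/\Z .
\]
By the Chinese remainder theorem, $x_j$ determines $\lambda_p(C_j)$ for every $p$. Since the $a_j$ are independent,
\begin{equation}
\label{eq:product}
|\EE\,\chi_{\Blam}(\BF)|=\prod_{j=0}^{m-1}|\hat\mu_j(x_j)| .
\end{equation}

Call $\Blam$ \emph{degenerate} if $\lambda_p(T^j+T^{-j})=0$ for all $p\in\CP$ and $j\in\Z$. This means that $2\lambda_p(C_0)=0$ and that $\lambda_p(C_j)=0$ for $j\ge1$. Only $\lambda_2(C_0)$ is left free, if $2\in\CP$. So there are at most two degenerate tuples, one of which is zero.

\subsection*{$L^\infty$ and $L^1$ bounds}
The division into two ranges below, and the summation in the second range, follow \cite{BKK}.

\begin{lemma}
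\label{lem:delta}
Let $\Bl=(\ell_p)_{p\in\CP}$ be a tuple of integers in $[0,L]$. Summing over the nondegenerate $\Blam$ in which each $\lambda_p$ has degree $\ell_p$, we have
\[
\delta(\Bl):=\Big(\prod_{p\in\CP}p^{-\ell_p}\Big)\sum_{\Blam}|\EE\,\chi_{\Blam}(\BF)|\le\exp(-m^{1/10}).
\]
\end{lemma}

\begin{proof}
Let $\ell=\max_p\ell_p$. If $\ell=0$, the sum is empty.

\emph{Case 1: $1\le\ell\le m^{1/5}$.} Fix a nondegenerate $\Blam$. By Lemma~\ref{lem:forms}(b), there is a $p\in\CP$ such that $\lambda_p(C_j)\ne0$ for at least $\lfloor(m-1)/(2\ell)\rfloor$ indices $j\in[1,m-1]$. For such an index, let $a,a'$ be independent with law $\mu_j$. By \eqref{eq:atom}, we have $a\not\equiv a'\bmod p$ with probability at least $1-2^{-1/2}$, and then $x_j(a-a')$ is a nonzero element of $\frac1P\Z/\Z$. Since $1-\cos(2\pi/P)\ge8/P^2$,
\[
|\hat\mu_j(x_j)|^2=\EE\cos\big(2\pi x_j(a-a')\big)\le1-(1-2^{-1/2})\frac{8}{P^2}\le e^{-2/P^2}.
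\]
As $P^2\le m^{1/2}$, the product \eqref{eq:product} is at most $\exp(-m^{3/10}/3)$. By Lemma~\ref{lem:forms}(a), the number of tuples is at most $P^{2\ell}\le\exp(m^{1/5}\log m)$. The bound follows.

\emph{Case 2: $m^{1/5}<\ell\le L$.} For $0\le j<2\ell$, let $Q_j$ be the product of the primes $p\in\CP$ with $2\ell_p>j$. Then $Q_j>1$ and $\prod_j\sqrt{Q_j}=\prod_pp^{\ell_p}$.

By Lemma~\ref{lem:forms}(a), the points $x_0,\dots,x_{2\ell-1}$ determine $\Blam$. For the same reason, $x_0,\dots,x_{j-1}$ determine $\lambda_p$ for every $p\nmid Q_j$. Given these $j$ points, $x_j$ therefore lies in a set
\[
\{k/Q_j+n/R_j:\ 0\le k<Q_j\},\qquad R_j=P/Q_j,
\]
where the integer $n$ depends only on $x_0,\dots,x_{j-1}$.

Discard the factors with $j\ge2\ell$ from \eqref{eq:product}, and sum over $x_{2\ell-1},\dots,x_1,x_0$ in this order. If $j<m$, the sum over $x_j$ contributes at most $(1-m^{-1/10})\sqrt{Q_j}$, by \eqref{eq:fourier}. If $j\ge m$, it contributes at most $Q_j\le\sqrt P\sqrt{Q_j}$. Hence
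\[
\delta(\Bl)\le\big(1-m^{-1/10}\big)^{\min\{m,\,2\ell\}}P^{\max\{0,\,\ell-m/2\}}.
\]
This is at most $\exp(-2m^{1/10})$ if $\ell\le m/2$, and at most $\exp(-m^{9/10}+m^{7/8}\log m)$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The value $\Phi(\Bf)$ depends only on the class of each $f_p$ modulo the product of all monic polynomials of degree at most $L$. Every class contains a monic polynomial. So $\Phi$ is a nonnegative function on a finite abelian group, and its Fourier coefficients satisfy $|\widehat\Phi(\Blam)|\le\widehat\Phi(\boldsymbol0)$.

By orthogonality, the indicator of $\BD\mid\Bf$ equals $\norm{\BD}^{-1}\sum\chi_{\Blam}(\Bf)$, summed over the $\Blam$ with $M_{\lambda_p}\mid D_p$ for all $p$. Thus
\[
\Phi=\sum_{\Blam}\widehat\Phi(\Blam)\chi_{\Blam},\qquad
\widehat\Phi(\Blam)=\sum_{\BD:\ M_{\lambda_p}\mid D_p\ \forall p}\frac{w(\BD)}{\norm{\BD}} .
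\]
In particular $\widehat\Phi(\boldsymbol0)=\mean{\Phi}$, so the degenerate tuples contribute at most $2\mean{\Phi}$ to $\EE\,\Phi(\BF)$.

If $\Blam$ has degrees $\Bl$, then $\widehat\Phi(\Blam)=0$ unless every $\ell_p\le L$, and
\[
|\widehat\Phi(\Blam)|\le(L+1)^4\exp\big((\log m)^4\big)\prod_pp^{-\ell_p}.
\]
There are at most $(L+1)^4\le m^4$ choices of $\Bl$. By Lemma~\ref{lem:delta}, the nondegenerate tuples contribute at most $m^8\exp((\log m)^4-m^{1/10})\ll m^{-10}$ in absolute value.
\end{proof}

\section{Anatomy and large degree factors}
\label{sec:anatomy}

In this section we prove Propositions~\ref{prop:divisors} and~\ref{prop:isolated}. Put $\nu=2\lceil(\log m)^2\rceil$.

\subsection*{Irreducible polynomials and a sieve weight}

\begin{lemma}
\label{lem:count}
There are at most $p^n/n$ irreducible polynomials of degree $n$ over $\F_p$. The number of split ones and the number of inert ones are both $\frac{p^n}{2n}\big(1+O(2^{-n/2})\big)$.
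\end{lemma}

\begin{proof}
The map $z\mapsto z+z^{-1}$ from $\F_{p^n}^\times$ to $\F_{p^n}$ is two-to-one away from $z=\pm1$. So its image and the complement of its image both have $p^n/2+O(1)$ elements. Remove the $O(p^{n/2})$ elements of proper subfields, and group the others into sets of $n$ conjugates.
\end{proof}

Let $p\in\CP$, and let $\CI$ be a set of irreducible polynomials over $\F_p$ of degree at most $m^{6/7}$. Write $\omega(f)$ for the number of members of $\CI$ that divide $f$. Put $S=\sum_{I\in\CI}1/\norm{I}$, so that $S\le\log m$. Let $\CD$ be the set of products of at most $\nu$ distinct members of $\CI$. For $t\in[1/2,2]$, define
\[
W_t(f)=\sum_{E\in\CD,\ E\mid f}(t-1)^{\omega(E)}=\sum_{r=0}^{\nu}\binom{\omega(f)}{r}(t-1)^r .
\]

\begin{lemma}
\label{lem:brun}
We have $W_t\ge t^{\omega}$ if $t\le1$, and $W_t\ge t^{\min\{\omega,\nu\}}$ if $t\ge1$. Moreover,
\[
\mean{W_t}\le2e^{(t-1)S}\qquad\text{and}\qquad\EE\,W_t(F_p)\ll e^{(t-1)S}.
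\]
\end{lemma}

\begin{proof}
As a function of $t$, $W_t$ is the Taylor polynomial of order $\nu$ of $t^\omega$ at $1$. Since $\nu$ is even, the Lagrange remainder is nonpositive for $t\le1$. For $t\ge1$, the value $W_t$ is nondecreasing in $\omega$, and equals $t^\omega$ when $\omega\le\nu$. This proves both lower bounds. As $\nu m^{6/7}\le L$, it follows that $W_t$ is a weight.

The mean $\mean{W_t}=\sum_{E\in\CD}(t-1)^{\omega(E)}/\norm{E}$ is a truncation of the product
\[
\prod_{I\in\CI}\Big(1+\frac{t-1}{\norm{I}}\Big)\le e^{(t-1)S}.
\]
The omitted terms have total modulus at most $\sum_{r>\nu}S^r/r!\le2^{-\nu}e^{2S}\le e^{-S}$. This bounds the mean. The last claim follows from Proposition~\ref{prop:transfer}, since $e^{(t-1)S}\ge1/m$.
\end{proof}

We also need to exclude large square divisors. Let $\CT_0$ be the event that
\begin{equation}
\label{eq:T0}
D^2\nmid F_p\quad\text{whenever }p\in\CP\text{ and }\nu\le\deg D\le m/4 .
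\end{equation}
For each $p$, the number of such $D$ with $D^2\mid f_p$ is a weight of mean at most $\sum_{n\ge\nu}p^{-n}\le2^{1-\nu}$. By Proposition~\ref{prop:transfer}, $\CT_0$ has probability $1-O(m^{-10})$.

\subsection*{Divisors of given degree}

\begin{proof}[Proof of Proposition~\ref{prop:divisors}]
Let $p\in\CP$, and let $y\in[m^{1/30},m^{6/7}]$ be a power of $2$. Take for $\CI$ the set of all irreducible polynomials over $\F_p$ with degree in $[\nu,y]$. By Lemma~\ref{lem:count},
\[
\log(y/\nu)-O(1)\le S\le\log y .
\]
Since $1.01\log y\le\nu$, Lemma~\ref{lem:brun} with $t=1.01$ and Markov's inequality give
\[
\PP\big(\omega(F_p)>1.01\log y\big)\ll y^{0.01-1.01\log1.01}\ll m^{-c}.
\]
Let $\CT$ be the event that $\CT_0$ holds and that $\omega(F_p)\le1.01\log y$ for all $O(\log m)$ choices of $p$ and $y$. It has probability $1-O(m^{-c})$.

Given $k$, let $y$ be the largest power of $2$ not exceeding $k^{6/7}$. It lies in the range above, and $\nu y\le\min\{k,m^{7/8}\}$. For $p\in\CQ$ and monic $f\in\F_p[X]$, put
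\[
\Phi_p(f)=\sum_{\substack{D\mid f\\ \deg D=k}}2^{-\omega(D)}\,W_{1/2}(f/D)
=\sum_{\substack{\deg D=k,\ E\in\CD\\ DE\mid f}}2^{-\omega(D)}\big(-\tfrac12\big)^{\omega(E)} .
\]
The first expression is nonnegative. In the second, $\deg DE\le k+\nu y\le L$. A polynomial of degree at most $L$ has at most $(m+1)^\nu$ divisors in $\CD$, so it arises as $DE$ in at most that many ways. Since $(m+1)^{4\nu}\le\exp((\log m)^4)$, the product $\prod_{p\in\CQ}\Phi_p$ is a weight.

Every $E\in\CD$ has degree at most $k$, so the average of $W_{1/2}$ over the monic polynomials of degree $k$ is exactly $\mean{W_{1/2}}$. By Lemma~\ref{lem:brun},
\[
\mean{\Phi_p}=\Big(p^{-k}\sum_{\deg D=k}2^{-\omega(D)}\Big)\mean{W_{1/2}}
\le\mean{W_{1/2}}^2\le4e^{-S}\ll\nu/y .
\]

Suppose that $\CT$ holds and that $F_p$ has a divisor $D$ of degree $k$. By \eqref{eq:T0}, no member of $\CI$ divides both $D$ and $F_p/D$. Hence
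\[
\Phi_p(F_p)\ge2^{-\omega(D)-\omega(F_p/D)}=2^{-\omega(F_p)}\ge y^{-1.01\log2}\ge y^{-0.701}.
\]
By Markov's inequality and Proposition~\ref{prop:transfer}, the probability to be bounded is
\[
\ll y^{0.701\,\#\CQ}\big((\nu/y)^{\#\CQ}+m^{-10}\big)\ll\big(\nu y^{-0.299}\big)^{\#\CQ}.
\]
This suffices, because $y>k^{6/7}/2$, $\frac67\cdot0.299>0.256$ and $\nu\ll k^{0.001}$.
\end{proof}

\subsection*{Isolated factors}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
Fix a divisor $d>1$ of $2m$ and a type, split or inert. Take for $\CI$ the set of irreducible polynomials of this type whose degree has the form \eqref{eq:qs} with $d\nmid s$. By Lemma~\ref{lem:count} and Mertens' theorem,
\[
S\gg\sum_{\substack{m^{1/3}<q\le m^{2/5}\\ q\text{ prime}}}\frac1q\ \sum_{\substack{s\le m^{1/20}\\ d\nmid s}}\frac1s\gg\log m,
\]
uniformly in $d$. By Lemma~\ref{lem:brun},
\[
\PP\big(\omega(F_p)\le2\big)\le4\,\EE\,W_{1/2}(F_p)\ll m^{-c}.
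\]
There are $2(\tau(2m)-1)$ choices of $d$ and the type. So with probability $1-O(m^{-c})$, each of the sets $\CI$ contains three distinct factors of $F_p$.

Next, call a product $IJ$ of two irreducible polynomials, possibly equal, \emph{bad} if $\deg I\le m^{9/20}$, $\deg J\le m/2$, and the two degrees share a prime factor $q>m^{1/3}$. Bad products have degree at most $L$, so the number of bad divisors is a weight. Its mean is at most
\[
\sum_{q>m^{1/3}}\Big(\sum_{n\le m,\ q\mid n}\frac1n\Big)^2\ll m^{-1/3}(\log m)^2 .
\]
By Proposition~\ref{prop:transfer}, $F_p$ has no bad divisor with probability $1-O(m^{-1/4})$.

Assume that both of these events and $\CT_0$ hold. Given $d$ and the type, take distinct factors $I_1,I_2,I_3\in\CI$ of $F_p$, and let $q_1,q_2,q_3$ be their primes in \eqref{eq:qs}. These primes are distinct, since there is no bad divisor. Now $F_p$ has at most one irreducible factor of degree greater than $m/2$, and $q_1q_2q_3>m$. So we can choose $i$ such that $q_i$ does not divide the degree of that factor, if it exists.

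We claim that $I_i$ is isolated. Let $J^e\mid F_p/I_i$, with $J$ irreducible and $e\ge1$. Then $q_i\nmid\deg J$, by the choice of $i$ if $\deg J>m/2$, and because $I_iJ$ is not bad otherwise. If $q_i\mid e$, then $e>m^{1/3}\ge2\nu$ and $\deg J<m^{2/3}$, so $D=J^\nu$ violates \eqref{eq:T0}. Hence $q_i\nmid\deg J^e$.
\end{proof}

\section{The Galois group of $F$}
\label{sec:galoisF}

In the last two sections $F$ is irreducible. Its zeros $\theta_1,\dots,\theta_m$ are then distinct and different from $\pm2$. Writing $\theta_i=z_i+z_i^{-1}$, we obtain $2m$ distinct zeros $z_i^{\pm1}$ of $A$. The projection of $\CG_A$ to $\CS_m$ is $\CG_F$.

Choose a prime ideal above $p$ in the splitting field of $A$, and denote reduction modulo this ideal by a bar. The decomposition group surjects onto the Galois group of the residue field, whether or not $p$ ramifies. So there is a $\phi\in\CG_A$ with $\overline{\phi(x)}=\bar x^{\,p}$ for every algebraic integer $x$ in the splitting field. Let $\sigma\in\CG_F$ be its projection. Then
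\begin{equation}
\label{eq:cycles}
F_p=\prod_{\Gamma}\ \prod_{i\in\Gamma}(X-\bar\theta_i),
\end{equation}
where $\Gamma$ runs over the cycles of $\sigma$. Along a cycle, the $\bar\theta_i$ traverse one orbit of $x\mapsto x^p$ a whole number of times. Each inner product in \eqref{eq:cycles} is therefore a power of an irreducible polynomial over $\F_p$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\sigma$ has an invariant set of size $k$, then $F_p$ has a divisor of degree $k$.
\item[(ii)] A simple irreducible factor $I$ of $F_p$ corresponds to a cycle of length $\deg I$. If $I$ is isolated of degree $qs$, then no other cycle has length divisible by $q$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:galoisF}]
The group $\CG_F$ is transitive. Suppose that it preserves a partition into $r$ blocks of size $b$, where $rb=m$ and $r,b>1$. Take an isolated factor with $\min\{r,b\}\nmid s$, and let $\Gamma$ be its cycle, of length $qs$. Since $\max\{r,b\}\ge\sqrt m>s$, neither $r$ nor $b$ divides $s$.

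Let $j$ be the number of blocks that meet $\Gamma$, and let $\Omega$ be their union. These blocks are permuted cyclically by $\sigma$. Hence $\Omega$ is invariant, and every cycle in $\Omega$ has length divisible by $j$. In particular, $j\mid qs$.

If $q\mid j$, then $\Omega=\Gamma$ by (ii). This gives $jb=qs$, and so $b\mid s$, which is false. Therefore $j\mid s$. It follows that $j\le m^{1/20}$ and $j<r$. Also $jb\ge qs\ge qj$, so $b>m^{1/3}$. The smaller of $\Omega$ and its complement thus has size $\min\{j,r-j\}\,b\in\CK$. By (i), this contradicts the hypothesis. So $\CG_F$ is primitive.

Now let $\Gamma$ be the cycle of any isolated factor, and let $n$ be the least common multiple of the lengths of the other cycles. By (ii), $q\nmid n$, so $\sigma^n\ne1$. But $\sigma^n$ moves at most $\#\Gamma\le m^{9/20}<(\sqrt m-1)/2$ points. Lemma~\ref{lem:BB} gives $\CG_F\supseteq\CA_m$.
\end{proof}

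\section{The Galois group of $A$}
\label{sec:galoisA}

\begin{proof}[Proof of Proposition~\ref{prop:galoisA}]
Let $\Gamma_+$ and $\Gamma_-$ be the cycles of $\sigma$ that correspond to the split and the inert factor, and let $n_+$ and $n_-$ be their lengths. Take $i$ in one of these cycles, of length $n$. Then $\phi^n$ fixes $\theta_i$, so it sends $z_i$ to $z_i$ or to $z_i^{-1}$. These two have different reductions, because $\bar\theta_i\notin\F_p$. Hence $\phi^n$ fixes $z_i$ if and only if $\bar z_i\in\F_{p^n}$, that is, if and only if the factor is split. Since $n_+$ is odd, the element $h=\phi^{n_+n_-}$ fixes $z_i$ for $i\in\Gamma_+$ and inverts $z_i$ for $i\in\Gamma_-$.

Number the zeros so that $1,2\in\Gamma_+$ and $3\in\Gamma_-$. Let $g\in\CG_A$ be the square of a lift of the $3$-cycle $(1\,2\,3)$. Then $g$ permutes the first three pairs of zeros cyclically, and fixes every other zero. As $h$ preserves the set of these six zeros, the commutator
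\[
h\cdot gh^{-1}g^{-1}
\]
also fixes every other zero. On the six zeros, $h$ inverts only the third pair, and $gh^{-1}g^{-1}$ inverts only one of the first two. So the commutator inverts exactly two pairs and fixes everything else.

Since $\CG_F$ is $2$-transitive, the conjugates of this element in $\CG_A$ include the inversion of any two pairs. These generate the kernel of the projection $G_4\to\CA_m$. Moreover, every square in $\CC_2\wr\CS_m$ lies in $G_4$, and every $3$-cycle is the square of a $3$-cycle. So $\CG_A\cap G_4$ projects onto $\CA_m$. We conclude that $\CG_A\supseteq G_4$. This group is transitive on the $2m$ zeros, so $A$ is irreducible.

Finally, $(\CC_2\wr\CS_m)/G_4\cong\CC_2\times\CC_2$, so $\CG_A$ is one of $G_1,G_2,G_3,G_4$ and $\CC_2\wr\CS_m$. If it is $G_1$ or $G_4$, it fixes the algebraic integer $\prod_i(z_i-z_i^{-1})$, which then lies in $\Z$. The square of this integer is $\prod_i(\theta_i^2-4)=F(2)F(-2)$. This proves the last assertion.
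\end{proof}

\end{document}
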